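\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sol}{\mathrm{SOL}}
\newcommand{\RGMIS}{\mathrm{RGMIS}}
\newcommand{\TMIS}{T_{\mathrm{MIS}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sublinear Metric Steiner Forest via Nearest Predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of connecting $k$ terminal pairs in an $n$-point metric space that is accessed by distance queries. Mahabadi, Roghani, Tarnawski and Vakilian estimated this cost within a factor $O(\log k)$ using $\tO(n^{3/2})$ queries, by a reduction to Maximal Independent Set (MIS). Mahabadi and Tarnawski then obtained $\tO(k)$ time by a reduction to the Czumaj--Sohler estimator for minimum spanning trees.

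We give a direct, elementary proof with no distance scales and no estimation subroutine. It consists of two short combinatorial lemmas, one sampling identity and Markov's inequality. The resulting algorithm takes $O(k\log k)$ time for constant success probability. Separately, we give a short self-contained proof that the size of an MIS can be $(1+\eps)$-approximated in $\tO(n^{3/2}/\eps^2)$ time.
\end{abstract}

\section{Introduction}

The \emph{Steiner Forest} problem asks for a cheapest set of edges that joins each of $k$ given pairs of vertices. When the whole input can be read, the primal-dual method gives a $2$-approximation~\cite{AKR95,GW95}. This paper concerns metric instances in which only a small part of the distance matrix may be read, and only the value of the optimum is wanted.

\begin{definition}[Sublinear Metric Steiner Forest]
An instance consists of a metric space $(V,w)$ on $n$ points and a list of $k\ge2$ pairs $(s_1,t_1),\dots,(s_k,t_k)$ of points. A query reveals one distance $w(u,v)$. The task is to estimate $\opt$, the least weight of a forest on $V$ in which every $s_i$ is connected to $t_i$.
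\end{definition}

Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV26} found the first sublinear algorithm for this task, with approximation factor $O(\log k)$.

\paragraph{First contribution.} In Section~\ref{sec:sf} we give a simple proof of their main theorem, in the following stronger form.

\begin{theorem}\label{thm:sf}
There is a randomized algorithm that always uses $O(k\log k)$ time and queries, and whose output $\sol$ satisfies $\opt\le\sol\le O(\log k)\cdot\opt$ with probability at least $4/5$.
\end{theorem}

As usual, the median of $O(\log(1/\delta))$ runs fails with probability at most $\delta$. Under the assumption $k=O(n)$ made in~\cite{MRTV26}, success with high probability therefore takes $O(n\log^2n)$ time, well within their $\tO(n^{3/2})$.

Their statement also involves $\TMIS$, the time needed to approximate the size of some maximal independent set (MIS) within a constant factor, given adjacency matrix access to a graph on at most $n$ vertices. That form follows because $\TMIS=\Omega(n)$. Section~\ref{sec:tmis} checks this and also recovers their black-box reduction to MIS.

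\begin{corollary}[{\cite[Theorem 1.2]{MRTV26}}]\label{cor:sf}
For $k=O(n)$, the value $\opt$ can be estimated within a factor $O(\log k)$ using $O(\TMIS\cdot\log k)=\tO(n^{3/2})$ queries.
\end{corollary}

\paragraph{Second contribution.} Our Steiner Forest algorithm does not use MIS. For completeness, Section~\ref{sec:mis} also gives a short proof of the bound on $\TMIS$ itself. For a permutation $\pi$ of the vertices, let $\RGMIS(\pi)$ be the MIS obtained by scanning $\pi$ and selecting each vertex that has no previously selected neighbor.

\begin{theorem}[{\cite[Theorem 1.3]{MRTV26}}]\label{thm:mis}
Given $\eps\in(0,1)$ and adjacency matrix access to an $n$-vertex graph, one can compute in $\tO(n^{3/2}/\eps^2)$ time a permutation $\pi$ and a number that, with high probability, lies between $|\RGMIS(\pi)|$ and $(1+\eps)|\RGMIS(\pi)|$.
\end{theorem}

\subsection{Related Work}

\paragraph{Sublinear Steiner Forest.} The proof in~\cite{MRTV26} considers $O(\log k)$ distance scales $\tau_i$, with an MIS of size $M_i$ at each scale. It builds a hierarchy of clusters to show that $\opt=O(\sum_iM_i\tau_i)$. It then estimates each $M_i$ with a recursive oracle, whose analysis combines a theorem of Yoshida, Yamamoto and Ito~\cite{YYI09}, a coupling with a larger graph, and the ballot theorem.

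The simplest earlier proof we know is that of Mahabadi and Tarnawski~\cite{MT26}, who were the first to reach $\tO(k)$ time. At each scale they cap the distances and estimate the weight of a minimum spanning tree (MST). Their reduction is short, but it rests on the inequality above and on the metric MST estimator of Czumaj and Sohler~\cite{CS09}, itself a substantial multiscale algorithm. Our proof of Theorem~\ref{thm:sf} needs neither of these.

\paragraph{Sublinear MIS.} The recursive oracle for $\RGMIS$ is due to Nguyen and Onak~\cite{NO08} and was analyzed in~\cite{YYI09}. Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM24,DMM26} gave a simpler analysis using a supermartingale that counts paths. Section~\ref{sec:mis} adapts their calculation. The time in Theorem~\ref{thm:mis} has since been improved to $\tO(n^{4/3}/\eps^2)$ in~\cite{MT26} and, as reported there, independently by Kiss and Kooroshnezhad. We do not reprove that improvement.

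\subsection{Overview of our Algorithm}

Order the terminals by decreasing distance to their partners. Charge each terminal the distance to its partner or to its nearest predecessor, whichever is smaller. The total charge lies between $\opt$ and $O(\log k)\cdot\opt$.

To estimate the total, we test whether the charge of a random terminal exceeds a random threshold. The test inspects the other terminals in random order and stops as soon as it finds a close predecessor. The main observation is that \emph{one inequality controls both the approximation factor and the length of the test}. The bound $O(\log k)\cdot\opt$ holds for the charges computed within any subset of the terminals. The probability that the test survives $j$ steps is proportional to the average charge within a random subset of size $j$.

Several ingredients are familiar. Lemma~\ref{lem:packing} follows the classical analysis of greedy online Steiner Tree~\cite{IW91,AA93}. In Lemma~\ref{lem:forest}, a component is represented by the terminal farthest from its partner, like the leaders of Gupta and Kumar~\cite{GK15}. Randomly truncated searches were used for MST estimation in~\cite{CRT05}, and identity~\eqref{eq:survive} is an instance of backwards analysis~\cite{Sei93}.

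\section{Sublinear Metric Steiner Forest}\label{sec:sf}

This section proves Theorem~\ref{thm:sf}. Arithmetic operations and uniform random draws take unit time, and we do not optimize constants.

\paragraph{Notation.} Let $T$ be the set of the $N=2k$ \emph{terminals} $s_1,t_1,\dots,s_k,t_k$, regarded as distinct even if some occupy the same point. For $v\in T$, let $m(v)$ be its partner and let $d(v)=w(v,m(v))$. We read these values with $k$ queries and put $D=\max_v d(v)$, so that $D\le\opt$. If $D=0$ then $\opt=0$, so assume $D>0$. Let $H=\sum_{j=1}^N1/j=O(\log k)$.

\paragraph{Charges.} Order $T$ by non-increasing $d$, breaking ties by index, and write $u\prec v$ if $u$ comes before $v$. For $S\subseteq T$ and $v\in S$, define
\[
c_S(v)=\min\bigl(\{d(v)\}\cup\{w(u,v):u\in S,\ u\prec v\}\bigr),
\qquad
\Phi(S)=\sum_{v\in S}c_S(v).
\]
Call $U\subseteq T$ \emph{$r$-separated} if $d(v)\ge r$ for all $v\in U$, and $w(u,v)\ge r$ for all distinct $u,v\in U$. The set $\{v\in S:c_S(v)\ge r\}$ is $r$-separated, because the distance between two of its members is at least the charge of the later one.

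\paragraph{Algorithm.} A \emph{trial} draws a uniform threshold $\theta\in[0,D)$ and an independent uniform ordering $v_1,\dots,v_N$ of $T$. Write $S_j=\{v_1,\dots,v_j\}$. In step $j=1,\dots,N$, the trial checks whether
\[
c_{S_j}(v_1)>\theta .
\]
It stops at the first check that fails, and it \emph{succeeds} if all $N$ checks pass.

Each step takes constant time and at most one query. Indeed, we draw $v_j$ only when it is needed, by one swap of a Fisher--Yates shuffle. The charge starts at $d(v_1)$, and if $v_j\prec v_1$ we replace it by its minimum with $w(v_j,v_1)$.

\medskip
\begin{algorithm}[H]
\caption{Steiner Forest estimator}\label{alg:sf}
Run independent trials. Stop after the first trial that succeeds or brings the total number of steps to at least $NH$\;
\Return $\sol=10ND/R$, where $R$ is the number of trials that were run\;
\end{algorithm}

\begin{lemma}\label{lem:packing}
Every $r$-separated set $U$ satisfies $r|U|\le2\opt$. Consequently, $\Phi(S)\le2H\cdot\opt$ for every $S\subseteq T$.
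\end{lemma}

\begin{proof}
Assume $r>0$, and consider a tree of an optimal forest that contains $q\ge1$ members of $U$. We claim that twice its weight is at least $qr$. If $q=1$, the tree joins that member to its partner, so its weight is at least $r$. If $q\ge2$, take a closed walk that traverses each edge of the tree twice, and cut it at one visit to each member. Each of the $q$ pieces has length at least $r$ by the triangle inequality. Summing the claim over the trees gives $r|U|\le2\opt$.

If $r$ is the $j$-th largest charge in $S$, then $\{v\in S:c_S(v)\ge r\}$ is $r$-separated and has at least $j$ members. Hence $r\le2\opt/j$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:forest}
$\opt\le\Phi(T)$.
\end{lemma}

We first show how the two lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
A trial has between $1$ and $N$ steps, so Algorithm~\ref{alg:sf} performs at most $NH+N=O(k\log k)$ steps.

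Let $p_j$ be the probability that a trial passes its first $j$ checks. Since $c_{S_j}(v_1)$ is non-increasing in $j$, this is the probability that $c_{S_j}(v_1)>\theta$. Given the set $S_j$, the terminal $v_1$ is uniform in $S_j$. As all charges lie in $[0,D]$, we obtain
\begin{equation}\label{eq:survive}
p_j=\frac{\E[c_{S_j}(v_1)]}{D}=\frac{\E[\Phi(S_j)]}{jD}.
\end{equation}
By the two lemmas, the success probability $p_N$ satisfies
\[
\frac{\opt}{ND}\le p_N\le\frac{2H\cdot\opt}{ND}.
\]
By Lemma~\ref{lem:packing} and $D\le\opt$, the expected number of steps in a trial is
\[
1+\sum_{j<N}p_j\le1+\frac{2H^2\cdot\opt}{D}\le\frac{3H^2\cdot\opt}{D}.
\]
From now on, view the algorithm as reading from an infinite sequence of independent trials.

\emph{The output is rarely too small.} The algorithm stops no later than the first success, so $\E[R]\le1/p_N\le ND/\opt$. Markov's inequality gives
\[
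\Pr[\sol<\opt]=\Pr[R>10ND/\opt]\le1/10 .
\]

\emph{The output is rarely too large.} If $\sol>500H\cdot\opt$, then $R\le t:=\lfloor ND/(50H\cdot\opt)\rfloor$. In that case one of the first $t$ trials succeeds, or these trials have at least $NH$ steps in total. By the union bound and Markov's inequality, this has probability at most
\[
t\cdot\frac{2H\cdot\opt}{ND}+\frac{t}{NH}\cdot\frac{3H^2\cdot\opt}{D}
=\frac{5tH\cdot\opt}{ND}\le\frac1{10}.
\]
Thus $\opt\le\sol\le500H\cdot\opt$ with probability at least $4/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
We build a graph on $T$ that connects all pairs, with each terminal $v$ paying at most $c_T(v)$. Call $v$ a \emph{root} if $c_T(v)=d(v)$. First, every non-root $v$ pays for an edge of length $c_T(v)$ to a predecessor. From then on, the earliest terminal of any component is a root, since every non-root has an earlier neighbor.

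Next, while some $v$ and $m(v)$ lie in different components, add the edge between them. Let $a\prec b$ be the earliest terminals of the two components being merged. Then $b$ is a root, and $b\preceq v$ or $b\preceq m(v)$. By the choice of the order,
\[
c_T(b)=d(b)\ge w(v,m(v)),
\]
so $b$ can pay for the new edge. Afterwards $b$ is never again the earliest terminal of its component, so it pays only once.

Replacing each terminal by its point gives a feasible solution of weight at most $\Phi(T)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sf}. The rest of the paper treats the statements that mention MIS.

\subsection{The Bound in Terms of MIS}\label{sec:tmis}

\begin{proof}[Proof of Corollary~\ref{cor:sf}]
Theorem~\ref{thm:mis} gives $\TMIS=\tO(n^{3/2})$. By Theorem~\ref{thm:sf}, it remains to check that $\TMIS=\Omega(n)$.

Suppose that, with probability at least $2/3$, an algorithm returns a value in $[M,\alpha M]$, where $M$ is the size of some MIS and $\alpha<n$ is a fixed integer. In the clique $K_n$, every MIS has size $1$. After we isolate $\alpha$ random vertices, every MIS has size $\alpha+1$, so the algorithm must distinguish the two graphs. If it makes $q$ queries in expectation on $K_n$, then that execution touches a chosen vertex with probability at most $2q\alpha/n$. If it touches none, the two executions with the same random bits agree. Hence $2q\alpha/n\ge1/3$.
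\end{proof}

Our lemmas also give the black-box reduction behind the bound in~\cite{MRTV26}. Let $L=\lceil\log_2N\rceil$, and let $\tau_i=D/2^i$ for $0\le i\le L$. The graph $G_i$ has as vertices the points that hold a terminal $v$ with $d(v)\ge\tau_i$. Two such points are adjacent if their distance is less than $\tau_i/2$.

\begin{proposition}
If $M_i$ is the size of any MIS of $G_i$, then $\opt\le2\sum_{i=0}^LM_i\tau_i\le8(L+1)\opt$.
\end{proposition}

\begin{proof}
An MIS of $G_i$ gives a $(\tau_i/2)$-separated set of $M_i$ terminals, so $M_i\tau_i\le4\opt$ by Lemma~\ref{lem:packing}.

Conversely, the terminals with $c_T(v)\ge\tau_i$ are $\tau_i$-separated. Each is at distance less than $\tau_i/2$ from a vertex of the MIS, and no two can share that vertex. So there are at most $M_i$ of them. Summing a geometric series shows that $c_T(v)\le\tau_L+\sum_{i:\,\tau_i\le c_T(v)}\tau_i$ for every $v$. Therefore $\opt\le\Phi(T)\le N\tau_L+\sum_iM_i\tau_i$. Finally, $N\tau_L\le D\le M_0\tau_0$.
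\end{proof}

Thus $k$ queries and $L+1$ calls to any constant-factor MIS estimator yield an $O(\log k)$-approximation whenever those calls are correct. In particular, if $\TMIS$ refers to algorithms that succeed with high probability, the bound $O(\TMIS\cdot\log k)$ holds with that guarantee too.

\section{Sublinear MIS with Adjacency Matrix Queries}\label{sec:mis}

We now prove Theorem~\ref{thm:mis} for a graph $(V,E)$ with $n\ge2$ vertices. The algorithm is essentially that of~\cite{MRTV26}. The simplification is in the analysis of the oracle.

\subsection{A single membership query}

By induction on the position of $z$ in $\pi$, the following oracle decides whether $z\in\RGMIS(\pi)$.

\medskip
\begin{algorithm}[H]
\caption{$\cO(\pi,z)$}
\For{each $u$ that precedes $z$ in $\pi$, in order}{
  query whether $(u,z)\in E$\;
  \lIf{$(u,z)\in E$ and then $\cO(\pi,u)$ returns true}{\Return false}
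}
\Return true\;
\end{algorithm}
\medskip

The next lemma replaces \cite[Lemma 3.8]{MRTV26}. Its case analysis is that of~\cite{DMM26}. We apply it to non-edges as well as edges, which makes the coupling in~\cite{MRTV26} unnecessary, and we phrase it as an induction, which avoids counting paths.

\begin{lemma}\label{lem:oracle}
For a uniform permutation $\pi$ and an independent uniform vertex $v$, the call $\cO(\pi,v)$ makes at most $(n-1)/2$ queries in expectation, including those in recursive calls.
\end{lemma}

\begin{proof}
Run the oracle once from each of the $n$ vertices. For $u\ne z$, let $Q(u,z)$ be the total number of times that a call on $z$ reaches $u$ in its loop. It suffices to show that $\E[Q(u,z)]\le1/2$. Note that the total number of calls on $z$ is
\begin{equation}\label{eq:calls}
1+\sum_{y:\,(z,y)\in E}Q(z,y).
\end{equation}

Reveal $\pi$ one vertex at a time, running the greedy selection along the way. A vertex is \emph{alive} if it is unrevealed and has no selected neighbor. A call on $z$ reaches $u$ exactly when $z$ is alive just before $u$ is revealed.

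We show that $\E[Q(u,z)\mid P]\le1/2$ for all $u\ne z$ and every prefix $P$ that does not contain $u$, by induction on the number of unrevealed vertices. If $z$ is not alive after $P$, then $Q(u,z)=0$. This covers the base case, in which only $u$ is unrevealed. Otherwise, let $B$ be the set of alive neighbors of $z$ other than $u$, and condition on the next vertex $x$.
\begin{itemize}
\item If $x=u$, then $Q(u,z)$ equals~\eqref{eq:calls}. Only neighbors $y\in B$ can still be alive when $z$ is revealed, so the other terms vanish. By induction, the expectation is at most $1+|B|/2$.
\item If $x\in B\cup\{z\}$, then $x$ is selected and $z$ is no longer alive, so $Q(u,z)=0$.
\item For any other $x$, the expectation is at most $1/2$ by induction.
\end{itemize}
The first two cases comprise $|B|+2$ equally likely choices of $x$, so their average is also at most $1/2$. Taking $P$ empty finishes the proof.
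\end{proof}

\subsection{Estimating the MIS size}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Draw a uniform permutation $\pi$ and let $M=|\RGMIS(\pi)|$. Run the greedy selection explicitly, spending $O(n)$ time per selected vertex to cross off its neighbors, until it finishes or has selected $\lceil\sqrt n\rceil$ vertices. If it finishes, return $M$.

Otherwise $M\ge\sqrt n$. Fix a large constant $C$, and call the oracle on $r=\lceil27C\eps^{-2}\sqrt n\ln n\rceil$ independent uniform vertices. Given $\pi$, the number $X$ of positive answers is binomial with mean $\mu=rM/n\ge27C\eps^{-2}\ln n$. The Chernoff bound states that $\Pr[|X-\mu|\ge\gamma\mu]\le2e^{-\gamma^2\mu/3}$ for $0<\gamma\le1$. Taking $\gamma=\eps/3$, with probability at least $1-2n^{-C}$ we have
\[
M\le\frac{nX}{(1-\eps/3)r}\le\frac{1+\eps/3}{1-\eps/3}\,M\le(1+\eps)M .
\]
We return $nX/((1-\eps/3)r)$.

By Lemma~\ref{lem:oracle}, the expected time would be $O(rn)$ even if we sampled for every $\pi$. Abort a run once it exceeds twice this bound, which happens with probability at most $1/2$. Perform $\lceil C\log_2n\rceil$ independent runs, and report the permutation and estimate of the first one that is not aborted. Such a run exists with probability at least $1-n^{-C}$. By a union bound, with probability $1-O(n^{-C}\log n)$ every run would be correct if allowed to finish, and so the reported one is correct. The total time is $O(n^{3/2}\eps^{-2}\log^2n)$.
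\end{proof}

\end{document}
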